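\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}{1.75ex \@plus.5ex}{-.5em}{\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{notn}[equation]{Notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
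\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title{\textbf{Quantitative N\'eron theory for non-abelian torsors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Let $C_K$ be a smooth pointed curve over a discretely valued field, and let $G$ be any finite group of order prime to the residual characteristic. The $G$-torsors on the complement of the marked points form a finite \'etale $K$-scheme. We compute its ramification exactly, in terms of the stable reduction of $C_K$ and a few integers attached to $G$. In particular we decide when its N\'eron model is finite. The same computation gives local equations, for every $G$, of the compactified moduli space of curves on which all $G$-torsors are labelled. This space is always a local complete intersection. In genus at least $3$ it is smooth if and only if every power map of $G$ which factors through the abelianisation is trivial. Finally we show that the stack of stable twisted curves of genus at least $2$, with stabilisers of order $r$ at all nodes, has a finite \'etale cover by a scheme if and only if $r\ge5$.
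\end{quote}

\section{Introduction}

\subsection{The scheme of $G$-torsors and its finite models.}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. Let $C_K$ be a smooth projective curve of genus $g$ with $n$ distinct marked $K$-points, where $2g-2+n>0$. Write $U_K$ for the complement of these points. For a finite group $G$ of order invertible in $k$, the Galois set
\[
H^1(U_{\overline K},G)=\Hom(\pi_1(U_{\overline K}),G)/G
\]
defines a finite \'etale $K$-scheme $H_K(G)$. Its residue fields are the fields of moduli of the $G$-covers of $C_K$ which are unramified outside the marked points. We ask whether the N\'eron model of $H_K(G)$ is finite over $R$, and, if it is not, how much ramification makes it finite.

For $n=0$ and $G$ cyclic of order $r$, the scheme $H_K(G)$ is $\Pic_{C_K}[r]$. Chiodo \cite{Ch1} answered both questions in that case, by means of the circuits of the dual graph. We answer them for an arbitrary group.

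We write $r$ for the exponent of $G$. The assumption $r>2$ of \cite{Ch1} becomes the following condition.
\begin{itemize}
\item[(R)] We have $r\ge3$, and at least one of the following holds: $g\ge3$; $n\ge2$; some element of $G$ is not conjugate to its inverse.
\end{itemize}
This condition serves only to detect automorphisms of curves. It is not needed for curves known to have stable reduction.

\subsection{The answer in terms of the dual graph and of invariants of $G$.}
Besides $r$, we use the least positive integers $b$, $z$ and $s_h$ (for $h\ge1$) with the following properties.

\medskip
\noindent\begin{tabular}{lp{12.6cm}}
$b$:& the power $x^b$ depends only on the class of $x\in G$ modulo $[G,G]$;\\
$z$:& the power $x^z$ is central, for every $x\in G$;\\
$s_h$:& for any $x_1,y_1,\dots,x_h,y_h\in G$, the element $([x_1,y_1]\cdots[x_h,y_h])^{s_h}$ commutes with each $x_i$ and each $y_i$.
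\end{tabular}
\medskip

The nonseparating nodes of a stable pointed curve fall into \emph{cut systems}. Two of them lie in the same system when together they cut off a subcurve with no marked point. Under (R), Corollary \ref{cor:finite} says that $H_K(G)$ has a finite N\'eron model if and only if the pointed curve has a stable model over $R$ whose nodes satisfy these conditions.
\begin{enumerate}
\item The total thickness of each cut system is divisible by $r$.
\item The thickness of each nonseparating node is divisible by $b$.
\item The thickness of a separating node is divisible by $z$ if there are marked points on both sides. Otherwise it is divisible by $s_h$, where $h$ is the least genus of a side without marked points.
\end{enumerate}
Theorem \ref{thm:field} is the quantitative form: it gives the splitting field of $H_K(G)$, also when the ramification is wild. Over a number field this yields a converse to the theorem of Beckmann \cite{Be} on ramification in fields of moduli, at the primes which do not divide $\#G$.

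\subsection{The boundary of the moduli spaces of non-abelian level.}
Let $\M_{g,n}[G]$ classify smooth pointed curves with a numbering of their $G$-torsors, and let $\Mb_{g,n}[G]$ be the normalisation of $\Mb_{g,n}$ in it. When $G$ is the quotient of the surface group by a verbal subgroup, the components of this space are those of the compactified space of Teichm\"uller structures of level $G$ of Deligne and Mumford \cite[\S5]{DM}.

Theorem \ref{thm:moduli} shows that $\Mb_{g,n}[G]$ is locally defined by one equation
\[
v_B^{\,r/b}=\prod_{e\in B}u_e
\]
for each cut system $B$. Hence it is a local complete intersection, and for $g\ge3$ \emph{it is smooth if and only if $b=r$}. The equality holds, for instance, for every perfect group and every group with trivial centre.

\subsection{Moduli of twisted curves as global quotients.}
Let $\Mb_{g,n}(r)$ be the stack of stable twisted curves with stabilisers of order $r$ at all nodes \cite{Ch2,Ol}. These are the curves over which the N\'eron models of \cite{Ch1} become finite. Eyssidieux and Funar \cite{EF} point to the problem of deciding which orbifold structures on $\Mb_{g,n}$ of this kind are uniformised by a smooth variety. We solve it when all the orders are equal. By Theorem \ref{thm:twisted}, for $g\ge2$ \emph{the stack $\Mb_{g,n}(r)$ is the quotient of a smooth projective $\ZZ[1/r]$-scheme by a finite group if and only if $r\ge5$}.

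\subsection{Relation with earlier work.}
All these statements rest on Theorem \ref{thm:twists}, which determines the products of commuting Dehn twists that fix every $G$-torsor. Such computations have been made before for particular levels. Abelian levels go back to Brylinski \cite{Br}, and the lower central series was treated by Oda \cite{Od} and by Asada, Matsumoto and Oda \cite{AMO}. Looijenga \cite{Lo} obtained smooth compactifications from Prym levels. Further smooth examples and sufficient conditions are in \cite{BP,ACV,Bo}.

The closest work is that of Pikaart and de Jong \cite{PJ}. They consider the largest quotient of the surface group of exponent $r$ and nilpotency class $c$. They find the local monodromy for $c\le3$, and for all $c$ when $r$ is prime to $6$. Their answer is expressed in terms of cut systems and separating edges, and we take this language from them. It shows in particular that $\Mb_g(r)$ is uniformisable for $r\ge5$ prime to $6$. In \cite{EF} odd values $r\ge5$ are treated over $\CC$, using quantum representations.

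We avoid calculating in any specific group. If a mapping class fixes all torsors, then it preserves the kernel of every homomorphism to $G$. We apply this to torsors concentrated on small subsurfaces, and each test produces a law of $G$. These laws turn out to be sufficient as well. We do not treat groups of order divisible by the residual characteristic. If one keeps only the connected torsors, our results cover verbal quotients, and all groups in large genus (Proposition \ref{pro:connected}).

\subsection{Structure of the paper.}
Section \ref{sect:term} contains the notation. Section \ref{sect:twists} proves the theorem on Dehn twists, and Section \ref{sect:aut} deals with automorphisms of stable curves. Section \ref{sect:moduli} describes the moduli space. The results on N\'eron models, with examples, are in Section \ref{sect:neron}, and those on twisted curves are in Section \ref{sect:twisted}. A lemma on graphs is proved in Section \ref{sect:graph}.

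\section{Terminology}\label{sect:term}

\subsection{Context.}
We keep the notation $R$, $K$, $k$, $g$, $n$, $G$ of the introduction. Torsors need not be connected. The integers $r$ and $\#G$ have the same prime divisors, and moduli stacks are taken over $\ZZ[1/r]$. A node of a stable curve over $R$ has \emph{thickness} $\eta$ if it has local equation $xy=\varpi^\eta$, where $\varpi$ is a uniformiser.

\subsection{Graphs.}
The dual graph $\Gamma$ of a pointed nodal curve has a genus $g_v$ at each vertex $v$, a set of edges $E$, and one leg for each marked point. For a stable curve, a vertex of genus $0$ has valence at least $3$, legs included. An edge is \emph{separating} if its removal disconnects $\Gamma$.

\begin{notn}[the graph $\Gamma^+$]
If $n>0$, we form $\Gamma^+$ by joining all the legs to one new vertex $\infty$. If $n=0$, we set $\Gamma^+=\Gamma$.
\end{notn}

\begin{defn}[cut systems]
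Two nonseparating edges of $\Gamma$ are equivalent if they are equal or if removing both disconnects $\Gamma^+$. The equivalence classes are the \emph{cut systems}. A cut system may consist of one edge.
\end{defn}

The following lemma, and the fact that the relation is an equivalence, are proved in Section~\ref{sect:graph}.

\begin{lem}\label{lem:graph}
Let $B$ be a cut system with $m$ edges.
\begin{enumerate}
\item The graph $\Gamma^+\setminus B$ has $m$ components, and the edges of $B$ join them in a cycle.
\item There are closed walks $\gamma$ in $\Gamma$ and $\gamma'$ in $\Gamma^+$ which traverse each edge of $B$ exactly once, in the same direction, and have no other edge in common.
\end{enumerate}
\end{lem}

\subsection{Groups.}
We write $[x,y]=xyx^{-1}y^{-1}$. For each of the properties defining $r$, $b$, $z$ and $s_h$, the integers with that property form a subgroup of $\ZZ$. They are therefore the multiples of the corresponding invariant. Conjugate elements agree modulo $[G,G]$, so $x^b$ is central. Thus
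\begin{equation}\label{eq:chain}
s_1\mid s_2\mid s_3\mid\cdots\mid z\mid b\mid r .
\end{equation}

\begin{defn}[the lattice $\Lambda_G(\Gamma)$]\label{defn:lattice}
Let $\Gamma$ be the dual graph of a stable pointed curve. For $e\in E$ set
\[
\kappa(e)=\begin{cases}
b&\text{if $e$ is nonseparating,}\\
z&\text{if $e$ is separating, with legs on both sides,}\\
s_h&\text{otherwise, where $h$ is the least genus of a side without legs.}
\end{cases}
\]
For $w\in\ZZ^E$ and a set of edges $B$, put $w(B)=\sum_{e\in B}w_e$. We define
\[
\Lambda_G(\Gamma)=\{w\in\ZZ^E\ :\ \kappa(e)\mid w_e\text{ for each edge }e,\quad r\mid w(B)\text{ for each cut system }B\}.
\]
By \eqref{eq:chain}, this lattice contains $r\ZZ^E$.
\end{defn}

\section{The action of Dehn twists on torsors}\label{sect:twists}

\subsection{The statement.}
Let $\Sigma$ be an oriented surface of genus $g$ with $n$ punctures. Let $(c_e)_{e\in E}$ be disjoint simple closed curves, with dual graph $\Gamma$, which cut $\Sigma$ into pieces $\Sigma_v$. For $w\in\ZZ^E$ put $\tau^w=\prod T_e^{w_e}$, where $T_e$ is the left Dehn twist about $c_e$. We call a mapping class \emph{$G$-trivial} if it fixes every element of
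\[
H(\Sigma,G)=\Hom(\pi_1\Sigma,G)/G .
\]

\begin{thm}\label{thm:twists}
Assume that $\Gamma$ is stable. Then $\tau^w$ is $G$-trivial if and only if $w\in\Lambda_G(\Gamma)$.
\end{thm}

\subsection{Two tools.}
Stability plays no role in this subsection. Let $\lambda$ be a loop which is based off the curves and crosses $c_{e_1},\dots,c_{e_m}$ transversally, in this order. Let $\hat c_i$ be the loop which follows $\lambda$ to the $i$th crossing, turns left, goes once round $c_{e_i}$, and returns along $\lambda$. The definition of a Dehn twist gives
\begin{equation}\label{eq:twist}
\tau^w(\lambda)=\hat c_1^{\,w_{e_1}}\cdots\hat c_m^{\,w_{e_m}}\,\lambda .
\end{equation}
Conjugate homomorphisms have the same kernel. So, if $\tau^w$ is $G$-trivial, every $\rho\colon\pi_1\Sigma\to G$ satisfies
\begin{equation}\label{eq:test}
\rho(\lambda)=1\quad\Longrightarrow\quad\rho(\tau^w(\lambda))=1 .
\end{equation}

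Next let $X\subset\Sigma$ be a connected subsurface bounded by circles disjoint from the $c_e$. Cap these circles with discs. We call the resulting surface $\Sigma'$ a \emph{minor} of $\Sigma$. It carries the curves $c_e$ contained in $X$, and the corresponding factors of $\tau^w$ define a mapping class $\tau'$ of $\Sigma'$.

\begin{lem}\label{lem:minor}
If $\tau^w$ is $G$-trivial, so is $\tau'$. The same conclusion holds if $\tau^w$ only fixes the classes of surjective homomorphisms, provided that $G$ can be generated by $g-g'$ elements, where $g'$ is the genus of $\Sigma'$.
\end{lem}

\begin{proof}
Pinch the boundary circles of $X$. The resulting fundamental group is the free product of $\pi_1\Sigma'$, of the groups of the other capped pieces, and of a free group. The genera of these other pieces and the rank of the free group add up to $g-g'$. Hence $\pi_1\Sigma$ surjects onto $\pi_1\Sigma'*F_{g-g'}$, compatibly with the surjection $\pi_1X\to\pi_1\Sigma'$.

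Thus any $\rho'\colon\pi_1\Sigma'\to G$ yields a homomorphism $\rho\colon\pi_1\Sigma\to G$ which agrees with it on $\pi_1X$. Under the second hypothesis $\rho$ can be chosen surjective. Now $\tau^w$ preserves $X$ and fixes the class of $\rho$. Restricting to $\pi_1X$ shows that $\tau'$ fixes the class of $\rho'$.
\end{proof}

\subsection{The conditions are sufficient.}\label{sect:suff}
The lattice $\Lambda_G(\Gamma)$ is a direct sum, with one summand for each separating edge and one for each cut system. We treat the summands one at a time.

Let $e$ be separating, with $\kappa(e)\mid w_e$. Let $\Sigma_1$ be a side of $c_e$; if there is a side without punctures, take one of least genus. The twist $T_e^{w_e}$ conjugates $\pi_1\Sigma_1$ by $c_e^{w_e}$, and is the identity on the group of the other side. By the definition of $z$ or of $s_h$, the element $\rho(c_e)^{w_e}$ centralises $\rho(\pi_1\Sigma_1)$ for every $\rho$. So $T_e^{w_e}$ is $G$-trivial.

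Now let $w\in\Lambda_G(\Gamma)$ be supported on a cut system $B$. Orient the curves of $B$ coherently along the cycle of Lemma \ref{lem:graph}(1). At most one of the pieces between them has punctures, so they all have the same class in $H_1(\Sigma,\ZZ)$. Given $\rho$, their images therefore agree modulo $[G,G]$. The central element $\zeta=\rho(c_e)^b$ is thus independent of $e\in B$, and of the path joining $c_e$ to the base point. A loop $\lambda$ has the same intersection number $j$ with all these curves, and \eqref{eq:twist} gives
\[
\rho(\tau^w(\lambda))=\zeta^{\,j\,w(B)/b}\rho(\lambda)=\rho(c_e)^{\,j\,w(B)}\rho(\lambda)=\rho(\lambda).
\]

\subsection{The conditions are necessary.}\label{sect:nec}
Assume that $\tau^w$ is $G$-trivial.

\smallskip\noindent\emph{Step 1: cut systems.}
Let $\gamma$ be a closed walk in $\Gamma$ which traverses some edge $e_0$ exactly once, and let $\gamma'$ be a closed walk in $\Gamma^+$. Denote by $\gamma_e$ and $\gamma'_e$ the signed numbers of passages through $e$. We claim that
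\begin{equation}\label{eq:pairing}
\sum_{e\in E}w_e\gamma_e\gamma'_e\equiv0\pmod r .
\end{equation}
Lift $\gamma$ to a loop $\lambda$ in $\Sigma$. Lift $\gamma'$ to a closed curve, or to a union of arcs between punctures. Intersection with this second lift is a homomorphism $\varphi\colon\pi_1\Sigma\to\ZZ$, and with suitable orientations $\varphi(c_e)=\gamma'_e$. Adding a multiple of the intersection with $c_{e_0}$, we arrange that $\varphi(\lambda)=0$; this does not change the values $\varphi(c_e)$. For $x\in G$, apply \eqref{eq:twist} and \eqref{eq:test} to $\rho=x^\varphi$. We find that $x$ is killed by the sum in \eqref{eq:pairing}, which proves the claim.

By Lemma \ref{lem:graph}(2), it follows that $r\mid w(B)$ for each cut system $B$.

\smallskip\noindent\emph{Step 2: nonseparating edges.}
We show that $b\mid w_e$ for each nonseparating edge $e$. If $e$ is alone in its cut system, this follows from Step 1. Otherwise let $f$ be another edge of the system. Then $\Gamma\setminus\{e,f\}$ has two components $\Gamma_1$ and $\Gamma_2$. Let $v_i\in\Gamma_i$ be the ends of $e$, and let $\gamma$ be a circuit of $\Gamma$ through $e$. It also passes through $f$.

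We attach a \emph{branch} to $\gamma$ at each $v_i$. If $v_i$ has positive genus, the branch is one handle of $\Sigma_{v_i}$. If not, stability provides a half-edge at $v_i$ which is not on $\gamma$. Starting with it, walk without backtracking, and stop on reaching $\gamma$, a vertex already visited, a leg, or a vertex of positive genus. In the last two cases, include the leg or one handle in the branch. The branch at $v_i$ stays in $\Gamma_i$, so the two branches are disjoint.

Let $\Sigma'$ be the minor formed by $\gamma$ and the two branches, with all other edges, handles and punctures removed. Its genus is at most $3$, and $\tau'$ is $G$-trivial by Lemma \ref{lem:minor}.

Suppose that the branch at $v_i$ returns to $\gamma$. Together with an arc $\delta$ of $\gamma\cap\Gamma_i$, possibly reduced to a point, it forms a circuit $\gamma_i$. Apply \eqref{eq:pairing} to the pairs $(\gamma,\gamma_i)$ and $(\gamma_i,\gamma_i)$. We find that the total weights of $\delta$ and of the branch are both divisible by $r$. In $\Sigma'$ the curves of $\delta$ are mutually parallel, and so are those of the branch. The $r$th power of a twist is $G$-trivial by \eqref{eq:twist}. So we may delete all these twists from $\tau'$.

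After this, the picture is the same in all cases. The surface $\Sigma'$ contains a torus with two holes $Z$, made of two pairs of pants glued along $c_e$ and $c_f$. Each hole is filled by a one-holed torus or by a punctured disc. The class $\tau'$ preserves $Z$ and acts there as $T_e^{w_e}T_f^{w'}$, for some integer $w'$.

Let $\lambda\subset Z$ be a simple loop which crosses $c_e$ once and then $c_f$ once. The surface $Z$ retracts onto $\lambda\cup c_e\cup c_f$. So $\pi_1Z$ is free on $\lambda,\hat c_1,\hat c_2$. Up to conjugation and inversion, the boundary loops are
\[
\hat c_1^{-1}\hat c_2\qquad\text{and}\qquad\hat c_2^{-1}\lambda\hat c_1\lambda^{-1}.
\]
Given $x\in G$ and a commutator $c$, send $\lambda,\hat c_1,\hat c_2$ to $1,x,xc$. The boundary loops go to the commutators $c$ and $c^{-1}$, so this homomorphism extends to $\pi_1\Sigma'$. Now \eqref{eq:test} reads
\[
x^{w_e}(xc)^{w'}=1 .
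\]
Taking $c=1$ gives $w'\equiv-w_e\pmod r$. Hence $(xc)^{w_e}=x^{w_e}$ for all $x$ and all commutators $c$. By iteration this holds for all $c\in[G,G]$, and so $b\mid w_e$.

\smallskip\noindent\emph{Step 3: separating edges.}
By Steps 1 and 2 and \S\ref{sect:suff}, the product of the nonseparating factors of $\tau^w$ is $G$-trivial. We erase those curves, so that $\Gamma$ becomes a stable tree. It now suffices to find one edge $e$ with $\kappa(e)\mid w_e$. Indeed, $T_e^{w_e}$ is then $G$-trivial, and we can erase $c_e$ and argue by induction, since $\kappa$ depends only on the topological type of a curve.

If the tree has a leaf without legs, let $u$ be such a leaf of least genus, say $h$. Otherwise let $u$ be any leaf. Let $e$ be the edge at $u$, and $v$ its other end. There is a second leaf on the side of $v$. Hence $\kappa(e)=s_h$ in the first case and $\kappa(e)=z$ in the second.

Take a base point in $\Sigma_v$ next to $c_e$. Let $\rho_u\colon\pi_1\Sigma_u\to G$ be arbitrary, and let $y=\rho_u(\mu)$ be an element of its image. We claim that there are an extension $\rho$ of $\rho_u$ to $\pi_1\Sigma$, and a loop $\lambda$ outside $\Sigma_u$, such that
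\begin{equation}\label{eq:probe}
\rho(\lambda)=y,\quad\text{and $\rho$ is trivial on every curve crossed by $\lambda$.}
\end{equation}

Suppose first that $n=0$ and that $u,v$ are the only vertices. Then $g_v\ge h$. If $\rho_u$ takes the values $(x_i,y_i)$ on the handles of $\Sigma_u$, use the pairs $(y_i,x_i)$ in reverse order on $h$ handles of $\Sigma_v$, and trivial values on the rest. Then $y\in\rho(\pi_1\Sigma_v)$, and we take $\lambda$ in $\Sigma_v$.

In the other cases, write the complement of $\Sigma_u$ as a sphere with holes $Q\subset\Sigma_v$, with surfaces $A_1,\dots,A_t$ attached along one circle each. These are the $g_v$ handles of $\Sigma_v$, discs around its punctures, and the surfaces beyond the other edges at $v$. Each $A_j$ has a puncture or has positive genus. Stability gives $t\ge2$ unless $v$ is a leaf of genus $1$ without legs; by the choice of $u$, that happens only in the case already treated. We number the $A_j$ so that $A_1$ has a puncture if $n>0$, and has genus at least $h$ if $n=0$.

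If $A_2$ has positive genus, send one generator of one of its handles to $y$, and all its other standard generators to $1$. We take the handle inside a single piece of the decomposition. The curves $c_f$ in $A_2$ are separating, so they map to $1$, and so does $\partial A_2$. Let $\lambda$ go to the handle, run through that generator, and come back. If $A_2$ has genus $0$, use a puncture to give $\partial A_2$ the image $y$, and let $\lambda\subset Q$ go round $\partial A_2$.

In either case let $\rho$ be trivial on $A_3,\dots,A_t$. The relation in $\pi_1Q$ then prescribes the image of $\partial A_1$. If $n>0$, any such value extends over $A_1$. If $n=0$, the value is $\rho_u(c_e)^{\pm1}$, a product of $h$ commutators, and it extends too. This proves the claim.

Put $c=\rho(c_e)$. By \eqref{eq:twist} and \eqref{eq:probe}, we have $\rho(\tau^w(\lambda))=y$, whereas $\rho(\tau^w(\mu))=c^{w_e}yc^{-w_e}$. Applying \eqref{eq:test} to $\lambda\mu^{-1}$, we see that $c^{w_e}$ commutes with $y$. If $u$ has no legs, this says that $s_h\mid w_e$. If $u$ has legs, then $c_e$ belongs to a basis of the free group $\pi_1\Sigma_u$, whose rank is at least $2$. So $c$ and $y$ are arbitrary, and $z\mid w_e$. This completes the proof of Theorem \ref{thm:twists}.\qed

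\subsection{Connected torsors.}
A Teichm\"uller structure of level $G$ is the class of a surjective homomorphism \cite[\S5]{DM}. In two situations these classes detect everything. Recall that a subgroup is \emph{verbal} if it is generated by all the values of some set of words.

\begin{pro}\label{pro:connected}
Let $n=0$.
\begin{enumerate}
\item Let $G=\pi_1\Sigma/V$, with $V$ verbal of finite index. A mapping class which fixes one Teichm\"uller structure of level $G$ is $G$-trivial.
\item Let $G$ be generated by $d$ elements, and let every element of $[G,G]$ be a product of $\omega$ commutators. If $g\ge d+2\omega+3$, then $\tau^w$ fixes all Teichm\"uller structures of level $G$ if and only if $w\in\Lambda_G(\Gamma)$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Every homomorphism to $G$ kills $V$, and every surjection has kernel exactly $V$. Hence every homomorphism factors through any given surjection.

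(2) Assume that $\tau^w$ fixes all Teichm\"uller structures. By Lemma \ref{lem:minor}, it is $G$-trivial on each minor of genus at most $2\omega+3$. We check that \S\ref{sect:nec} needs no more than this.

By bilinearity, it suffices to prove \eqref{eq:pairing} for two fundamental circuits of a spanning tree. If they share an edge, they lie in a minor of genus at most $2$; if not, the sum is zero. Step 2 takes place in a minor of genus at most $3$. In Step 3, put $h'=\min\{h,\omega+1\}$, and take $\rho_u$ trivial on all but $h'$ handles. The construction then takes place in a minor of genus at most $2h'+1$, and it gives $s_{h'}\mid w_e$.

Finally $s_h=s_{\omega+1}$ for $h>\omega$. To see this, use $\omega$ pairs to produce an arbitrary $c\in[G,G]$, and take $(y,1)$ as the last pair. This shows that $c^{s_{\omega+1}}$ is central in $G$.
\end{proof}

\section{The action of automorphisms on torsors}\label{sect:aut}

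\subsection{A non-abelian form of Serre's lemma.}
We work with torsors up to conjugation in $G$, which may invert a cyclic subgroup. For this reason the rigidity of abelian level structures does not quite suffice.

\begin{lem}\label{lem:rigid}
Assume {\rm(R)}. Let $Y$ be a stable $n$-pointed curve of genus $g$ over $k$, and let $Y^\circ$ be the complement of the marked points. Then the automorphism group of the pointed curve acts faithfully on $H^1(Y^\circ,G)$.
\end{lem}

\begin{proof}
In genus $0$ there are no automorphisms, so let $g\ge1$. Let $\sigma$ act trivially, and let $x\in G$ have order $m\ge3$. For $\varphi$ in the free $\ZZ/m$-module $H^1(Y^\circ,\ZZ/m)$, the homomorphisms $x^\varphi$ and $x^{\sigma^*\varphi}$ are conjugate. So $\varphi$ and $\sigma^*\varphi$ have the same kernel. Thus $\sigma^*$ preserves every cyclic submodule, and it is multiplication by a unit $a$.

Choose a divisor $q$ of $m$ which is $4$ or an odd prime, and let $\ell$ be the prime dividing $q$. The eigenvalues of $\sigma$ on the $\ell$-adic Tate module of $\Pic^0Y$ are roots of unity congruent to $a$ modulo $q$. The characteristic polynomial has integer coefficients, so this set of eigenvalues is stable under inversion. Hence $a\equiv\epsilon\pmod q$ with $\epsilon=\pm1$. An $\ell$-adic matrix of finite order which is congruent to $1$ modulo $q$ is the identity. Therefore $\sigma$ acts on $\Pic^0Y$ as $\epsilon$, and $a=\epsilon$.

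Suppose $\epsilon=1$. For $g\ge2$, the automorphism $\sigma$ is then trivial on the stable curve obtained by forgetting the points, by \cite[Thm.~1.13]{DM}. For $g=1$, it is trivial on the curve obtained by forgetting all points but one, whose smooth locus is $\Pic^0Y$. The forgetful morphisms are representable, so $\sigma=1$.

Suppose $\epsilon=-1$. Taking $\varphi$ surjective, we find that every $x$ of order at least $3$ is conjugate to $x^{-1}$. In particular $G$ is non-abelian of even order, and $2$ is invertible in $k$. Since $\sigma$ preserves residues at the marked points, we also have $n\le1$. So (R) gives $g\ge3$. Torsors on the unpointed stable model of $Y$ inject into $H^1(Y^\circ,G)$, and we may assume $n=0$. By the previous paragraph, $\sigma^2=1$.

We may also assume $k=\CC$. Indeed, in positive characteristic the space of deformations of $Y$ preserving the nodes is smooth over the Witt ring. So is the fixed locus of $\sigma$, because $2$ is invertible. Hence $(Y,\sigma)$ lifts to characteristic $0$ with its nodes. This does not change $H^1(Y,G)$: a torsor is a torsor on the normalisation together with gluings at the nodes, and \cite[X, 3.9]{SGA1} applies to the normalisation.

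Since $\epsilon=-1$, each component of the normalisation of genus $h>0$ is preserved by $\sigma$. Its quotient is $\PP^1$, with $2h+2$ branch points. Enclose these points in pairs by $h+1$ disjoint discs, whose boundaries avoid the images of the nodes. The preimages of the boundaries cut the component into planar pieces. Pinching all these circles gives a nodal surface made of spheres. Its dual graph $\Theta$ has first Betti number $g$. The involution $\sigma$ acts on $\Theta$, compatibly with the surjection $\pi_1Y\to\pi_1\Theta$, and it acts as $-1$ on $H_1(\Theta)$.

Subdivide $\Theta$ so that no edge is reversed. The quotient $\Theta/\sigma$ has no first homology, so it is a tree, and it lifts to a subtree $T\subset\Theta$. Then $\Theta=T\cup\sigma T$, and $T\cap\sigma T$ is the fixed locus. This locus is a forest, which must have $g+1$ components. Choose points $p_0,\dots,p_g$ in them, and paths $\alpha_i$ in $T$ from $p_0$ to $p_i$. The loops $\alpha_i\,\sigma(\alpha_i)^{-1}$, for $1\le i\le g$, form a basis of $\pi_1(\Theta,p_0)$, and $\sigma$ inverts each of them.

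Send three of these loops to $x$, $y$ and $xy$, where $x$ and $y$ do not commute. No automorphism of $G$ inverts all three elements. So $\sigma$ moves the corresponding torsor, a contradiction.
\end{proof}

\section{The compactified moduli space of level $G$}\label{sect:moduli}

\subsection{The monodromy at the boundary.}\label{sect:mono}
The classes of $G$-torsors on the complement of the marked points form a finite \'etale cover $\mathcal H\to\M_{g,n}$; see \cite[\S5]{DM} and \cite[XIII, 2.9]{SGA1}. Let $N$ be its degree, and let $\M_{g,n}[G]$ be the $\mathfrak S_N$-torsor of numberings of its fibres. We denote by $\Mb_{g,n}[G]$ the normalisation of $\Mb_{g,n}$ in this cover.

We recall the standard local description; see \cite[\S\S2.3, 3.1]{PJ}, and \cite{AMO} and \cite[\S3]{Bo} for pointed curves. Let $Y$ be a stable pointed curve over $k$, with dual graph $\Gamma$. Let $W$ be the Witt ring of $k$, or $k$ itself in characteristic $0$. The universal deformation ring of $Y$ is
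\[
A=W[[\,t_e,\ t'_j\,]],\qquad e\in E,\quad 1\le j\le 3g-3+n-\#E,
\]
where $t_e$ smooths the node $e$. By Abhyankar's lemma, the fundamental group of $\Spec A[1/\prod t_e]$ is $\widehat\ZZ'(1)^E$, the prime indicating that the residual characteristic is omitted. The monodromy of $\mathcal H$ can therefore be computed in characteristic $0$, and hence over $\CC$, by Picard--Lefschetz. So we can identify the fibre of $\mathcal H$ with $H(\Sigma,G)$, and choose a generator $\xi$ of $\widehat\ZZ'(1)$, in such a way that $(\xi^{w_e})_{e\in E}$ acts as $\tau^w$.

\subsection{The local equations.}
We keep this notation.

\begin{thm}\label{thm:moduli}
Let $G$ be a finite group.
\begin{enumerate}
\item The complete local ring of the stack $\Mb_{g,n}[G]$ at a point over $Y$ is
\[
W[[\,u_e,\ v_B,\ t'_j\,]]\Big/\Big(v_B^{\,r/b}-\prod_{e\in B}u_e\Big)_B ,
\]
where $B$ runs over the cut systems and $t_e=u_e^{\kappa(e)}$.
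\item Suppose that $g\ge3$, or that $g=2$ and $n\ge1$. Then $\Mb_{g,n}[G]$ is smooth over $\ZZ[1/r]$ if and only if $b=r$. For the other values of $(g,n)$ it is always smooth.
\item Under {\rm(R)}, the stack $\Mb_{g,n}[G]$ is a projective $\ZZ[1/r]$-scheme.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:twists}, the stabiliser of a numbering in $\ZZ^E$ is $\Lambda=\Lambda_G(\Gamma)$. So the local ring is the normalisation of $A$ in the Kummer extension with group $\ZZ^E/\Lambda$. It is spanned over $A$ by the monomials $\prod t_e^{a_e}$, where $a$ is a vector of the dual lattice with nonnegative entries.

The dual lattice is generated by the vectors $e/\kappa(e)$ and $\frac1r\sum_{e\in B}e$. Each of its elements is uniquely of the form
\[
\sum_e i_e\,\frac{e}{\kappa(e)}+\sum_B \frac{j_B}{r}\sum_{e\in B}e,\qquad i_e\in\ZZ,\quad 0\le j_B<r/b .
\]
Such a vector has nonnegative entries exactly when all $i_e\ge0$. This gives the stated presentation.

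(2) The ring in (1) is smooth over $W$ if and only if $b=r$ or every cut system has one edge. A cut system with two edges requires an unmarked subcurve of positive genus which meets a connected complement in two nodes. Stable curves of this form exist exactly when $g\ge3$, or $g=2$ and $n\ge1$.

(3) The morphism to $\Mb_{g,n}$ is finite and representable. So an automorphism of a point over $Y$ is determined by its image $\sigma\in\Aut(Y)$. It acts on the complete local ring $A'$ at that point, and on the universal curve over $A'$. It preserves the numbering, and so it fixes every section of $\mathcal H$ over the generic point of $\Spec A'$.

Take the stack of $r$th roots of this curve along the marked sections. It is proper and flat over $A'$, with reduced and connected geometric fibres. The $G$-torsors on each geometric fibre are those on the complement of the marked points. As in \cite[X, \S2]{SGA1}, torsors on the closed fibre lift uniquely, and non-isomorphic ones remain non-isomorphic on the geometric generic fibre. We obtain a $\sigma$-equivariant injection of $H^1(Y^\circ,G)$ into the set of generic sections of $\mathcal H$. By Lemma \ref{lem:rigid}, $\sigma=1$.

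Hence $\Mb_{g,n}[G]$ is an algebraic space. It is finite over the coarse space of $\Mb_{g,n}$, which is projective.
\end{proof}

\begin{rem}\label{rem:verbal}
Let $n=0$. If $G$ is a verbal quotient of the surface group, the proof of Proposition \ref{pro:connected}(1) shows that one Teichm\"uller structure trivialises $\mathcal H$. The stack of Teichm\"uller structures of \cite{DM} then has the same connected components as $\M_g[G]$, up to isomorphism, and the theorem applies to it. For arbitrary $G$ and $g\ge d+2\omega+3$, parts (1) and (2) apply to the Galois closure of that stack over $\M_g$.
\end{rem}

\section{Finite N\'eron $d$-models of the scheme of $G$-torsors}\label{sect:neron}

\subsection{The splitting field.}
For $d$ invertible in $k$, let $K_d$ be the unique extension of $K$ of degree $d$. Since $R$ is strictly henselian, a finite \'etale $K$-scheme has a finite N\'eron model exactly when all its points are rational. Its N\'eron $d$-model, in the sense of \cite[\S4]{Ch1}, is finite exactly when all its points are rational over $K_d$.

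Let $L/K$ be the smallest extension over which the pointed curve has stable reduction \cite[\S5]{De}. Let $\Gamma$ be the dual graph of that reduction, and $\eta\in\ZZ^E$ the vector of thicknesses, measured over $L$. We set
\begin{equation}\label{eq:m}
m(G)=\lcm\left\{\frac{r}{\gcd\{r,\eta(B)\}},\ \frac{\kappa(e)}{\gcd\{\kappa(e),\eta_e\}}\right\},
\end{equation}
where $B$ runs over the cut systems and $e$ over the edges.

\begin{thm}\label{thm:field}
Assume {\rm(R)}, or assume $L=K$. Then the splitting field of $H_K(G)$ is the tame extension of $L$ of degree $m(G)$. In particular, the N\'eron $d$-model of $H_K(G)$ is finite if and only if $d$ is divisible by $[L:K]\,m(G)$.
\end{thm}

\begin{proof}
Let $K'$ be the splitting field. We first show that $L\subset K'$, and for this we may assume (R). A numbering of the torsors is a $K'$-point of $\M_{g,n}[G]$. By Theorem \ref{thm:moduli}(3), it extends to a point of $\Mb_{g,n}[G]$ over the valuation ring of $K'$. This gives a stable model, and so $L\subset K'$.

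The stable model over $L$ is classified by a homomorphism from $A$ which sends $t_e$ to an element of valuation $\eta_e$. By \S\ref{sect:mono}, the Galois group of $L$ acts through its tame quotient, and a generator acts as $\tau^\eta$. By Theorem \ref{thm:twists}, the order of this permutation is the order of $\eta$ in $\ZZ^E/\Lambda_G(\Gamma)$. This order is \eqref{eq:m}. Finally $K'\subset K_d$ if and only if $[K':K]$ divides $d$.
\end{proof}

\begin{cor}\label{cor:finite}
Assume {\rm(R)}. The N\'eron model of $H_K(G)$ is finite if and only if the pointed curve has a stable model over $R$ whose vector of thicknesses lies in $\Lambda_G(\Gamma)$.\qed
\end{cor}

\begin{rem}
Take a pointed curve over a number field, and a prime $\mathfrak p$ not dividing $\#G$. Apply the theorem over the completed maximal unramified extension at $\mathfrak p$. Under (R), it shows that $[L:K]\,m(G)$ is the ramification index of $\mathfrak p$ in the compositum of the fields of moduli of all $G$-torsors.
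\end{rem}

\subsection{Some examples.}
Here are the invariants of a few groups. We write $U_m(\cdot)$ for the group of upper unitriangular matrices of size $m$. In these examples $s_h$ does not depend on $h$.

\begin{center}
\begin{tabular}{|l|cccc|}
\hline
$G$&$r$&$b$&$z$&$s_h$\\ \hline
$\ZZ/r$&$r$&$1$&$1$&$1$\\
quaternion group $Q_8$&$4$&$2$&$2$&$1$\\
$U_4(\FF_2)$&$4$&$4$&$4$&$2$\\
$U_3(\ZZ/r)$, $r$ odd&$r$&$r$&$r$&$1$\\
$\mathfrak S_3$&$6$&$6$&$6$&$3$\\
$\mathrm{SL}_2(\FF_5)$&$60$&$60$&$30$&$30$\\ \hline
\end{tabular}
\end{center}

\begin{exa}[torsion bundles]
For $G=\ZZ/r$ and $n=0$, only the conditions on cut systems remain. A circuit contains either all or none of the edges of a cut system. Together with Lemma \ref{lem:graph}(2), this shows that the numbers $\eta(B)$ generate the same ideal as the signed lengths of the intersections of two circuits. So \eqref{eq:m} is the formula of \cite{Ch1}.
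\end{exa}

\begin{exa}[two elliptic curves meeting twice]
Let $g=3$ and $n=0$. Suppose that the stable reduction over $R$ consists of two elliptic curves meeting at two nodes, of thicknesses $1$ and $3$. The groups $\ZZ/4$, $Q_8$ and $U_4(\FF_2)$ all have exponent $4$. The corresponding values of $m(G)$ are $1$, $2$ and $4$.
\end{exa}

\begin{exa}[perfect groups and groups without centre]
If $G$ is perfect, then $x^b$ is constant, and so $b=r$. If $G$ has trivial centre, then $z=r$, and again $b=r$. In both cases $\Mb_{g,n}[G]$ is smooth. For $g\ge3$, already $\mathfrak S_3$ gives a smooth projective Galois cover of $\Mb_g$ over $\ZZ[1/6]$.
\end{exa}

\begin{exa}[nilpotent levels]
Let $g\ge3$, $n=0$ and $r\ge3$. Let $G$ be the largest quotient of the surface group of exponent $r$ and class at most $c$. Then the compactification is smooth if and only if either $c\ge2$ and $r$ is odd, or $c\ge3$ and $4\mid r$. This agrees with \cite{PJ} in the range treated there.

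To check it, note that $b=1$ if $c=1$. If $c=2$ and $r$ is even, the law $(xy)^r=1$ gives $[x,y]^{r/2}=1$. If $r\equiv2\pmod4$, the Sylow $2$-subgroup is an abelian direct factor. In these two cases $b\mid r/2$.

In the remaining cases we use that $b$ is a multiple of the same invariant for any quotient. For an odd prime power $q$ dividing $r$, the quotient $U_3(\ZZ/q)$ gives $q\mid b$. For a power of two $q\ge4$ dividing $r$, use $U_4(\ZZ/\frac q2)$. There $(1+X)^{q/2}=1+\frac q4X^2$, so the exponent is $q$. In terms of matrix units, the choices $X=E_{34}$ and $X=E_{13}+E_{34}$ show that $q\mid b$.
\end{exa}

\section{The stack of twisted curves as a global quotient}\label{sect:twisted}

\subsection{Groups which detect every node.}
By \eqref{eq:chain}, the equality $s_1=r$ forces $\Lambda_G(\Gamma)=r\ZZ^E$ for every $\Gamma$.

\begin{lem}\label{lem:groups}
For every $r\ge5$ there is a finite group of exponent $r$ with $s_1=r$.
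\end{lem}

\begin{proof}
Since $s_1$ divides the exponent, it suffices to find a group killed by $r$ with elements $x,y$ such that $[x,y]^j$ commutes with both $x$ and $y$ only when $r\mid j$.

If $r$ is prime, take $U_4(\FF_r)$, which is killed by $r$ because $r\ge5$. Take $x=1+E_{12}$ and $y=1+E_{23}+E_{34}$. Modulo the centre we have $[x,y]^j=1+jE_{13}$, and this commutes with $y$ only when $r\mid j$.

If $r$ is composite, write $r=mq$, where $m\ge2$ and $q$ is $4$ or an odd prime. We choose a group $P$ of exponent $q$ and elements $\alpha,\beta\in P$ as follows. For odd $q$, take $U_3(\FF_q)$ with its standard generators. For $q=4$, take $(\ZZ[i]/4)\rtimes\langle i\rangle$, with $\alpha$ the translation by $1$ and $\beta=i$; the commutator is then the translation by $1-i$. In both cases $\alpha$ and $\theta=[\alpha,\beta]$ have order $q$, we have $\langle\alpha\rangle\cap\langle\theta\rangle=1$, and the cosets $\langle\theta\rangle$, $\langle\theta\rangle\alpha$, $\langle\theta\rangle\beta$ are distinct.

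Consider the wreath product $(\ZZ/m)^P\rtimes P$, where $P$ acts by left translation. It is killed by $mq$. Write $\mathbf 1_S$ for the characteristic function of $S\subset P$, and take $x=(\mathbf 1_{\{1\}},\alpha)$ and $y=(0,\beta)$. Then
\[
[x,y]=(\mathbf 1_{\{1\}}-\mathbf 1_{\{\theta\beta\}},\theta),\qquad
[x,y]^q=(\mathbf 1_{\langle\theta\rangle}-\mathbf 1_{\langle\theta\rangle\beta},1),\qquad
x^q=(\mathbf 1_{\langle\alpha\rangle},1).
\]
Suppose that $[x,y]^j$ commutes with $x$. Since it commutes with $x^q$, we have $\theta^j\in\langle\alpha\rangle$, and so $q\mid j$. Then $[x,y]^j$ is a function on $P$, and it is invariant under $\alpha$. Its value is $j/q$ at $1$ and $0$ at $\alpha$. Hence $m\mid j/q$.
\end{proof}

\subsection{The uniformisation theorem.}
Let $\Mb_{g,n}(r)$ classify balanced twisted curves with stable pointed coarse space, with stabilisers of order $r$ at the nodes and trivial stabilisers elsewhere. It is a smooth and proper Deligne--Mumford stack over $\ZZ[1/r]$, and it contains $\M_{g,n}$. At a twisted curve over $Y$, its deformation ring is $A[t_e^{1/r}:e\in E]$. The automorphisms which induce the identity of $Y$ form the group $\boldsymbol\mu_r^E$, which acts by scaling the roots $t_e^{1/r}$. For these facts see \cite{Ch2,Ol} and \cite[\S7.1]{ACV}.

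\begin{thm}\label{thm:twisted}
If $r\ge5$, then for all $(g,n)$ the stack $\Mb_{g,n}(r)$ is the quotient of a smooth projective $\ZZ[1/r]$-scheme by a finite group. If $r\le4$ and $g\ge2$, it has no finite \'etale cover by a nonempty scheme, even over $\CC$.
\end{thm}

\begin{proof}
Let $r\ge5$. Let $G$ be the product of $\ZZ/r$ with the group of Lemma \ref{lem:groups}. Then (R) holds, and $\Lambda_G(\Gamma)=r\ZZ^E$ for every $\Gamma$. Let $\mathcal X$ be the normalisation of $\Mb_{g,n}(r)$ in $\M_{g,n}[G]$. The local monodromy is killed by extracting the roots $t_e^{1/r}$. So $\mathcal X$ is an $\mathfrak S_N$-torsor over $\Mb_{g,n}(r)$, and in particular it is smooth and proper.

The stack $\mathcal X$ maps to $\Mb_{g,n}[G]$, which is a scheme by Theorem \ref{thm:moduli}(3). Hence an automorphism of a point of $\mathcal X$ is trivial on the coarse curve, and lies in $\boldsymbol\mu_r^E$. It fixes a numbering of $H(\Sigma,G)$, so it corresponds to an element of $\Lambda_G(\Gamma)/r\ZZ^E=0$. Thus $\mathcal X$ is an algebraic space. It is finite over the coarse space of $\Mb_{g,n}$, hence projective, and $\Mb_{g,n}(r)=[\mathcal X/\mathfrak S_N]$.

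Now let $r\le4$ and $g\ge2$, and suppose that a nonempty scheme is finite and \'etale over $\Mb_{g,n}(r)_\CC$. The mapping class group acts on a fibre over $\M_{g,n}$, and the $r$th powers of all Dehn twists act trivially. If $r=1$ the cover is trivial, because the twists generate the group. This is impossible, since $\Mb_{g,n}$ is not a scheme.

Let $r\in\{2,3,4\}$. The groups $\boldsymbol\mu_r^E$ must act freely on the fibres of the cover. So the twist $T$ about the boundary of a one-holed torus acts with order exactly $r$. By the chain relation, $T$ is the image of the square of the central element $(\sigma_1\sigma_2)^3$ of the braid group on three strands, where $\sigma_1$ and $\sigma_2$ map to Dehn twists. For $r=2,3,4$, the quotient of the braid group by the relations $\sigma_i^r=1$ has order $6$, $24$, $96$, and its centre has order $1$, $2$, $4$ respectively \cite{Co}. So $T$ acts with order at most $1$, $1$, $2$ respectively, a contradiction.
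\end{proof}

\begin{rem}
Let $G$ be the group used in this proof. Then $H_K(G)$ has a finite N\'eron model exactly when the pointed curve has a stable model over $R$ with all thicknesses divisible by $r$. Letting $r$ run through the large powers of one prime, we recover Oda's criterion for good reduction \cite{Od}.
\end{rem}

\section{The proof of the lemma on cut systems}\label{sect:graph}

Two distinct nonseparating edges $e$ and $f$ of $\Gamma$ disconnect $\Gamma^+$ exactly when they lie on the same circuits of $\Gamma^+$. So the relation defining the cut systems is an equivalence.

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Fix $e\in B$ and a circuit $\gamma_0$ of $\Gamma$ through $e$. Consider the edges of $\Gamma^+\setminus e$ whose removal separates the two ends of $e$. Each lies on $\gamma_0$, so it is a nonseparating edge of $\Gamma$, and it belongs to $B$. Conversely, every edge of $B\setminus\{e\}$ has this property, because it disconnects $\Gamma^+\setminus e$ but not $\Gamma^+$. These edges occur one after another along the path $\gamma_0\setminus e$. This proves (1).

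Let $\Delta$ be a component of $\Gamma^+\setminus B$, which $\gamma_0$ enters at $u$ and leaves at $v$. No single edge of $\Delta$ separates $u$ from $v$, for such an edge would belong to $B$. By Menger's theorem, there are two edge-disjoint simple paths from $u$ to $v$ in $\Delta$; they are constant if $u=v$. Joining these paths by the edges of $B$ gives the two walks in (2), provided that in each $\Delta$ one of the two paths avoids $\infty$.

Suppose that both pass through $\infty$. Cut them there, to get edge-disjoint paths $P_1,P_2$ from $u$ to $\infty$ and $P'_1,P'_2$ from $v$ to $\infty$. The path $\gamma_0\cap\Delta$ joins $u$ to $v$ and avoids $\infty$. Take a shortest subpath $D$ of it which joins a vertex of $P_1\cup P_2$ to a vertex of $P'_1\cup P'_2$; it may be constant. By minimality, $D$ shares no edge with the four paths. After renumbering, $D$ starts on $P_1$ and ends on $P'_1$.

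As first walk, follow $P_1$ from $u$ to $D$, then $D$, then $P'_1$ back to $v$. As second walk, follow $P_2$ and then $P'_2$ backwards. These two walks from $u$ to $v$ have no common edge, and the first one avoids $\infty$.
\end{proof}

\end{document}
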